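\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.9in,bottom=0.9in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}\newcommand{\FF}{\mathbb F}
\newcommand{\JJ}{\mathbb J}\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
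\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\fC}{\mathfrak C}\newcommand{\fQ}{\mathfrak Q}\newcommand{\fn}{\mathfrak n}
\newcommand{\RHom}{R\mathcal Hom}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Crit}{\mathbf{Crit}}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cone}{cone}

\title[The DT degeneration formula on local CY 4-folds]
{A direct proof of the degeneration formula of Donaldson-Thomas theory on local Calabi-Yau 4-folds}
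\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the Cao-Zhao-Zhou degeneration formula for local Calabi-Yau 4-folds.
Both sides of its gluing identity are computed from the same cone in the same orthogonal bundle,
so no functoriality theorem for virtual pullbacks is needed.
We also obtain its main application, the Cao-Kool formula on $\C^4$,
from torus localization on $T^*\PP^1\times\C^2$, without relative or rubber invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background/Motivation}
Cao, Zhao and Zhou \cite{CZZ} carried the degeneration formula of Li and Wu \cite{LW} from 3-folds to local Calabi-Yau 4-folds. In dimension four, the Hilbert scheme of the gluing divisor is singular. They present it as a critical locus in a smooth scheme $W$ and glue along the diagonal of $W$.

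Their proof factors the resulting virtual pullback through a graph and builds a compatibility diagram for three obstruction theories. It then applies Park's functoriality theorem \cite[Thm.~A.4]{Park1}, whose own proof needs a further isotropic obstruction theory over a deformation space.

The point of this paper is that nothing has to be deformed. Since $W$ is smooth, working relative to $W$ changes only the two outer terms of a self-dual resolution $[B\to E\to B^\vee]$. It leaves $E$, and the cone inside $E$, unchanged.

\subsection{Family and relative invariants}\label{sect on setting}
We keep the setting of \cite{CZZ}. Chow groups have rational coefficients.
Let $U\to\A^1$ be a simple degeneration of quasi-projective 3-folds with central fiber $U_-\cup_SU_+$, and put
$$X=\Tot(\omega_{U/\A^1}),\qquad X_0=Y_-\cup_DY_+,\qquad Y_\pm=\Tot(\omega_{U_\pm}(S)),\qquad D=\Tot(\omega_S).$$
Let $\vol$ be the tautological relative volume form on $X$. Fix classes $P_t\in K^{\mathrm{num}}_{c,\leq1}(X_t)$, and let
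$$\pi:\cH=\Hilb^{P_t}(X/\A^1)\to\cC=\cC^{P_t}$$
be the Hilbert stack over the stack of expanded degenerations. For a splitting datum $P=(P_-,P_+)$ of $P_0$, write
$$\cH_\pm=\Hilb^{P_\pm}(Y_\pm,D),\qquad \cN=\Hilb^{P_\pm|_D}(D),\qquad \cB=\cC_0^{\dagger,P}\cong\cA^{P_-}\times\cA^{P_+}.$$
Here $\cA^{P_\pm}$ are the stacks of expanded pairs, and $i_P:\cB\to\cC$ is the branch of the central fiber indexed by $P$. Bold letters denote derived enhancements.

\begin{ass}[{\cite[Assumptions 5.5, 5.8]{CZZ}}]\label{ass}
(a) There is an equivalence $\psi:\bN\cong\Crit(\phi)$ of $(-1)$-shifted symplectic derived schemes, where $\phi$ is a function on a smooth quasi-projective scheme $W$ and $\phi|_\cN=0$.

(b) The square roots $K_\cN^{-1/2}$ and $\det T_W|_\cN$ of $\det\TT_\bN|_\cN$ are isomorphic. The first is recalled in \S\ref{sect on rel ori}.
\end{ass}

The \emph{family invariant} is the square root virtual pullback $\Phi=\sqrt{\pi^!}\,[\cC]\in A_*(\cH)$. Restriction to $D$ gives a map $\cH_-\times\cH_+\to W\times W\times\cB$. Its square root virtual pullbacks are the \emph{relative invariants}
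$$\Phi_-\otimes\Phi_+:A_*(Z(\phi\boxplus\phi)\times\cB)\to A_*(\cH_-\times\cH_+),\qquad
\Psi:A_*(Z(-\phi\boxplus\phi)\times\cB)\to A_*(\cH_-\times\cH_+),$$
where $Z(-)$ is the zero locus. The first is the one in \cite{CZZ}. The second uses the opposite volume form on $Y_-$. See \S\ref{sect on inv} for both.

\subsection{Degeneration formulae}
The diagonal $\Delta:W\to W\times W$ lands in $Z(-\phi\boxplus\phi)$. To move it into $Z(\phi\boxplus\phi)$ one needs a symmetry.

\begin{data}[{cf.~\cite[Data 5.17]{CZZ}}]\label{data}
An automorphism $\bar\sigma$ of the bundle $X\to U$ over $\A^1$, which preserves $Y_\pm$ and the numerical classes and reverses $\vol$; and an automorphism $\sigma$ of $W$ with $\sigma^*\phi=-\phi$, which agrees with $\bar\sigma$ on $\cN$. We put $\bar\Delta(x)=(\sigma x,x)$.
\end{data}

Let $\cM$ and $\bar\cM$ be the base changes of $\cH_-\times\cH_+$ along $\Delta$ and $\bar\Delta$. Let $i_\Delta,i_{\bar\Delta}$ be their embeddings in $\cH_-\times\cH_+$, and $r_\Delta,r_{\bar\Delta}$ their maps to $W\times\cB$. The map $\bar\sigma\times\mathrm{id}$ identifies $\cM$ with $\bar\cM$, and $\bar\sigma^*:A_*(\cM)\to A_*(\bar\cM)$ denotes the resulting isomorphism.

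\begin{theorem}[Degeneration formula, {\cite[Thm.~1.11]{CZZ}}; proved in \S\ref{sect on proof}]\label{main}
Under Assumption \ref{ass}, the following hold for the canonical orientations.
\begin{enumerate}
\item Let $n$ be the normalization of the central fiber of $\cC$. Then
$$i_r^!\Phi=[\Hilb^{P_r}(X_r)]^\vir\quad(r\neq0),\qquad i_0^!\Phi=n_*\sum_Pi_P^!\Phi.$$
\item For each splitting datum $P$,
$$i_P^!\Phi=\sqrt{r_\Delta^!}\,[W\times\cB],\qquad i_{\Delta*}\,i_P^!\Phi=\Psi\big(\Delta_*[W]\times[\cB]\big).$$
\item Given Data \ref{data},
$$\bar\sigma^*i_P^!\Phi=\sqrt{r_{\bar\Delta}^!}\,[W\times\cB],\qquad
i_{\bar\Delta*}\,\bar\sigma^*i_P^!\Phi=\Phi_-\otimes\Phi_+\big(\bar\Delta_*[W]\times[\cB]\big).$$
\end{enumerate}
If a torus acts on all the data, preserving $\vol$ and $\phi$, the identities hold equivariantly.
\end{theorem}

Parts (1) and (3) are the theorem of \cite{CZZ}. Part (2) needs no symmetry and implies (3).
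Part (3) involves two conventions which \cite{CZZ} leaves implicit and which we spell out.
First, $\bar\sigma$ is used there to transport pairings and orientations. We therefore say in Data \ref{data} that it respects $X\to U$ and reverses $\vol$, as does their example, $-1$ on the fibers.
Second, the choices in Assumption \ref{ass} must be matched between $Y_-$ and $Y_+$; see Definition \ref{def of inv} and Remark \ref{rmk on sign}.

\subsection{Applications}
The main application in \cite{CZZ} is the following formula, conjectured by Cao and Kool \cite{CK}. Let $T\subset(\C^*)^4$ be the Calabi-Yau torus and $M(q)=\prod_{k\geq1}(1-q^k)^{-k}$.

\begin{theorem}[{\cite[Thm.~1.13]{CZZ}}; proved in \S\ref{sect on points}]\label{C4}
For an equivariant line bundle $L$ on $\C^4$ and the canonical orientation,
$$1+\sum_{n\geq1}q^n\int_{[\Hilb^n(\C^4)]^\vir_T}e_T(L^{[n]})=M(q)^{\int_{\C^4}c_1^T(L)\,c_3^T(\C^4)}.$$
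\end{theorem}

The crux is that the logarithm of this series has simple poles. In \cite{CZZ} this comes from relative localization and rubber calculus. We get it by comparing the line bundles $\cO$ and $\cO(1)$ on $T^*\PP^1\times\C^2$. Our proof uses neither Theorem \ref{main}, nor the sign rule of \cite{KR}, nor the equivariant $\C^3$ formula of \cite{MNOP}. We do not revisit the other application in \cite{CZZ}, to local curves.

\subsection{Related works}
The formula, the moduli stacks, their forms and the recipe for the orientations are due to \cite{CZZ}, building on \cite{CZ}. We take from \cite{CZZ} only the objects needed to state the theorem. The general tools we use are listed in \S\ref{sect on recall} and \S\ref{sect on forms}. Isotropy and the compatibility of orientations are proved here.

A $K$-theoretic version, proved along the lines of \cite{CZ}, is in \cite{CTZ}. Liu \cite{Liu1} gives a logarithmic version in Borel-Moore homology. For curves it relies on Lagrangian classes announced by Khan, Kinjo, Park and Safronov. Theorem \ref{C4} is also a limit of Nekrasov's $K$-theoretic formula. That formula has been proved by factorization \cite{KR}, by degeneration \cite{Liu2} and by Hall algebras \cite{HA}.

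Several ideas below are borrowed.
Proposition \ref{compare} is a square root analogue of the comparison of absolute and relative virtual classes over a smooth base \cite[Prop.~3]{KKP}. Related manipulations of self-dual resolutions appear in \cite[\S4]{OT} and \cite[App.~C]{Park1}.
Orientations are composed along Lagrangian correspondences in \cite{ABB}.
Exactness of closed forms of nonzero weight is classical.
Bounding the poles of a logarithm by localizing on a space with a compact curve goes back to Nakajima and Yoshioka \cite{NY}.
The symmetry argument and the specialization in \S\ref{sect on points} follow \cite{CZZ,CK}, and the vanishing in Lemma \ref{plane} is from \cite{MNOP}.

\section{Recollection of Hilbert stacks and virtual pullbacks}\label{sect on recall}

\subsection{Relative Hilbert stacks}\label{sect on LW}
We use the following results of Li and Wu \cite{LW,Wu}.
\begin{itemize}
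\item The stacks $\cC$ and $\cA^{P_\pm}$ are smooth. The stacks $\cH$ and $\cH_\pm$ are separated, Deligne-Mumford and of finite type.
\item The fiber of $\cC$ over $r\neq0$ is a point. The fiber $\cC_0$ is a reduced normal crossing divisor, and its normalization is $n:\coprod_P\cC_0^{\dagger,P}\to\cC_0$.
\item Over $\cB$ the universal expansion splits as $\cX_0=\cY_-\cup_\cD\cY_+$. Restriction gives an isomorphism $\cH\times_\cC\cB\cong\cH_-\times_\cN\cH_+$.
\item The universal ideal sheaves $I$ are perfect and compatible with derived restriction to $\cY_\pm$ and $\cD$.
\end{itemize}
Since $\cN\to W$ is an embedding, $\cH\times_\cC\cB=\cM$. We write $\cU$ and $\cU_\pm$ for the universal expansions of $U$ and $U_\pm$. Those of $X$ and $Y_\pm$ are the total spaces of $\omega_\cU$ and $\omega_{\cU_\pm}(S)$. Canonical sheaves and $R\Gamma$ are always taken relative to the base.

\subsection{Symmetric complexes}\label{sect on sym}
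We work with tangent complexes, which are dual to the complexes in \cite{Park1}.
A \emph{pairing} on a perfect complex $\TT$ is a map $\theta:\Sym^2(\TT[1])\to\cO$. We call $\TT$ \emph{symmetric} if $\theta$ induces $\TT\cong\TT^\vee[-2]$, and write $\overline\TT$ for $(\TT,-\theta)$. An \emph{orientation} is a square root of the induced trivialization of $(\det\TT)^{\otimes2}$.

Let $\TT_1\leftarrow\FF\to\TT_2$ be maps to symmetric complexes, and put $\JJ=\fib(\FF\to\TT_2)$. A homotopy between the two pairings on $\FF$ induces a map $\cone(\FF\to\TT_1)\to\JJ^\vee[-2]$. If this is an isomorphism, $\FF$ is a \emph{Lagrangian correspondence}, and
$$\det\TT_1=\det\JJ\otimes\det\JJ^\vee\otimes\det\TT_2.$$
Cancelling the first two factors, with the constant $(-\sqrt{-1})^{\rk\JJ}$ of \cite{OT}, \emph{transfers} orientations from $\TT_2$ to $\TT_1$. If $\TT_2=0$, we call $\FF$ a \emph{Lagrangian}. It is \emph{positive} if it induces the given orientation of $\TT_1$.

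With the sign conventions of \cite[\S\S2, 4]{OT}, the following rules hold.
\begin{itemize}
\item[(O1)] Transfer respects composition of correspondences. Indeed, the $\JJ$ of a composite is an extension of the two $\JJ$'s.
\item[(O2)] The two summands of $\JJ\oplus\JJ^\vee[-2]$ induce orientations which differ by $(-1)^{\rk\JJ}$.
\item[(O3)] Over a point, the orientation induced by a Lagrangian depends only on its map to $\TT$. Indeed, the nondegenerate null-homotopies form a Zariski open subset of an affine space, which is connected.
\item[(O4)] Let $\TT=[B\xrightarrow{d}E\to B^\vee]$ be a self-dual complex of bundles in degrees $0,1,2$. Orientations of $\TT$ correspond to orientations of $E$. Over a point, if $\rk E$ is even, a maximal isotropic subspace $E_+\supset dB$ is positive exactly when the Lagrangian $[B\to E_+]$ is.
\end{itemize}

\subsection{Virtual pullback via symmetric obstruction theory}
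We follow \cite{OT} and \cite[\S1, App.~A]{Park1}. A complex $\FF=[F^0\to F^1\to F^2]$ has a cone stack $\fC(\FF)=[\ker(F^1\to F^2)/F^0]$. A pairing defines a quadratic function on it, with zero locus $\fQ(\FF)$.

Let $\TT$ be an oriented symmetric complex of amplitude $[0,2]$ on $M$. If $M$ is a quasi-projective scheme, $\TT$ has a self-dual resolution as in (O4). Then $\fQ(\TT)=[Q/B]$ for a cone $Q\subset E$, on which the tautological section $\tau$ of $E$ is isotropic. Using the localized square root Euler class, one sets
\begin{equation}\label{gysin}
\sqrt{0_\TT^!}:A_*(\fQ(\TT))\xrightarrow{\ \text{pullback}\ }A_*(Q)\xrightarrow{\ \sqrt e(E,\tau)\ }A_*(M).
\end{equation}
This does not depend on the resolution. Both it and $\sqrt e(E,\tau)$ commute with projective pushforward and smooth pullback. If $M$ is a separated Deligne-Mumford stack, \eqref{gysin} is defined by descent from a projective cover by a quasi-projective scheme. The equivariant version is defined on Totaro's approximations.

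Suppose $\TT$ is the restricted tangent complex of a derived enhancement of $f:M\to R$. Then the intrinsic normal cone $\fC_{M/R}$ embeds in $\fC(\TT)$. The obstruction theory is \emph{isotropic} if $\fC_{M/R}\subset\fQ(\TT)$. In that case $\sqrt{f^!}$ is specialization to $\fC_{M/R}$ followed by $\sqrt{0_\TT^!}$. In particular
$$\sqrt{f^!}\,[R]=\sqrt{0_\TT^!}\,[\fC_{M/R}].$$
The map $\sqrt{f^!}$ is \emph{bivariant}: it commutes with projective pushforwards and Gysin pullbacks \cite[Prop.~1.15]{Park1}.

\section{Shifted symplectic structures}\label{sect on forms}

\subsection{The pairings}
The derived Hilbert stacks are open in the stacks of perfect complexes with trivial determinant. Let $\TT$, $\TT_\pm$, $\TT_D$ be the tangent complexes of $\bH/\cC$, $\bH_\pm/\cA^{P_\pm}$, $\bN$, restricted to the truncations. Each is $R\Gamma\RHom(I,I)_0[1]$ on the corresponding target. We omit pullbacks from the notation.

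Give $Y_\pm$ the logarithmic volume form $\pm\vol$. The two forms have the same residue $\vol_D$. The invariants are defined from the standard transgressed structures \cite{PTVV,Pre,Cal}:
\begin{itemize}
\item Integrating $\mathrm{ch}_2(I)$, with supports, against $\vol$ and $\vol_D$ gives a $(-2)$-shifted symplectic form $\theta$ on $\bH/\cC$ and a $(-1)$-shifted one $\theta_D$ on $\bN$. Their underlying pairings are those of Serre duality.
\item The residue sequence $\omega_{\cY_\pm}\to\omega_{\cY_\pm}(\cD)\to\omega_\cD$ and the trace of $\cY_\pm$ give a null-homotopy of $\int_\cD\circ\res$. This gives a null-homotopy $h_\pm$ of $\theta_D$ on $\bH_\pm/\cA^{P_\pm}$, the Lagrangian structure.
\item The form on $\Crit(\phi)$ vanishes relative to $W$. Through $\psi$ this gives a null-homotopy $h_W$ of $\theta_D$ on $\bN/W$.
\end{itemize}
We use the same letters for closed forms and their underlying pairings. For a complex $\mathbb S$ mapping to $\TT_D$, put
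$$\mathbb S^W=\fib(\mathbb S\to\TT_D\to T_W).$$
Thus $\TT_D^W=\Omega_W[-1]$, and $\TT_\pm^W$ is the tangent complex of $\bH_\pm\to W\times\cA^{P_\pm}$. The latter is the intersection of the Lagrangians $\TT_\pm$ and $\TT_D^W$ in $\TT_D$. So it is symmetric \cite[Thm.~2.9]{PTVV}, with pairing
$$\theta_\pm=h_\pm-h_W.$$

On $\cM$, put $\TT'=\overline{\TT_-^W}\oplus\TT_+^W$, and let $\theta'$ be its pairing. Restriction to $\cY_\pm$ gives the second map in
\begin{equation}\label{roof}
\TT\xleftarrow{\ a\ }\TT^W\xrightarrow{\ b\ }\TT'.
\end{equation}

\begin{lemma}\label{pairing}
We have $\cone(a)=T_W$, $\cone(b)=\Omega_W[-1]$ and $a^*\theta\simeq b^*\theta'$.
\end{lemma}
\begin{proof}
The first claim holds by definition. Mayer-Vietoris gives $\TT=\TT_-\times_{\TT_D}\TT_+$. Hence $\TT^W=\TT_-^W\times_{\TT_D^W}\TT_+^W$, and $\cone(b)=\TT_D^W=\Omega_W[-1]$.

Both residue sequences map to the exact sequence
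$$0\to\omega_{\cX_0}\to\omega_{\cY_-}(\cD)\oplus\omega_{\cY_+}(\cD)\xrightarrow{\ \res+\res\ }\omega_\cD\to0.$$
These maps are the identity on $\omega_\cD$ and are compatible with the traces. No choice of homotopy is involved, since $\Hom(\omega_\cD,\omega_{\cX_0})=0$. So the null-homotopy of $\int_\cD\circ(\res+\res)$ attached to this sequence is the sum of those attached to $\cY_\pm$. Its restriction to $\omega_{\cX_0}$ is the trace of $\cX_0$.

Apply this to $\tr(xy)\vol$, for $x,y$ in $\RHom(I,I)_0$. As $h_-$ was defined with $-\vol$, we get $\theta\simeq h_+-h_-$. On $\TT^W$ this equals $(h_+-h_W)-(h_--h_W)=b^*\theta'$.
\end{proof}

\subsection{The isotropic condition}
Let $(\DR,\mathsf d)$ be the Hodge-completed derived de Rham complex. A $(-2)$-shifted closed 2-form is a cocycle of degree $0$ in $F^2\DR$. It is \emph{exact} if its class in $H^0(\DR)$ vanishes. We use two general facts.
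\begin{itemize}
\item The obstruction theory of an exact $(-2)$-shifted symplectic fibration is isotropic. This is a consequence of the relative Darboux theorem \cite[Thm.~B, Rmk.~5.2.5]{Park2}.
\item $H^0(\DR(\bN))$ is the space of locally constant functions on $\cN$ \cite{Bh}.
\end{itemize}

\begin{lemma}\label{isotropy}
The de Rham class of $\theta$ is zero, and that of $\theta_\pm$ is $-\phi$. Hence $\theta$ is isotropic. The forms $\theta_\pm$, $\theta_-\oplus\theta_+$ and $(-\theta_-)\oplus\theta_+$ are isotropic after base change to $Z(\phi)$, $Z(\phi\boxplus\phi)$ and $Z(-\phi\boxplus\phi)$ respectively.
\end{lemma}
\begin{proof}
Scaling the fibers of $X\to U$ defines a $\C^*$-action on the Hilbert stacks, trivial on $\cC$ and $\cA^{P_\pm}$. The structures $\theta$, $\theta_D$, $h_\pm$ are linear in $\vol$, so they have weight one. By Cartan's formula, the weight one part of a de Rham complex is acyclic. So $\theta$ is exact, and $\theta_D=\mathsf d\gamma$ with $\gamma$ of weight one. Likewise the cocycle $h_\pm-\gamma$ is exact.

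Locally $\Crit(\phi)$ has functions $\cO_W[\xi_i]$ with differential $\xi_i\mapsto\partial_i\phi$. Its form is $\mathsf d(\alpha-\phi)$, where $\alpha=\sum\xi_i\,dx_i$ is the Liouville form. So $\gamma-(\alpha-\phi)$ is cohomologous to a locally constant function $c$. Relative to $W$, both $\alpha$ and $h_W$ vanish in this model. The class of $\theta_\pm$ is therefore $c-\phi$.

This class comes from $F^2$, so its image in $H^0(\cO_{\cH_\pm})$ is zero. Since $\phi|_\cN=0$, we get $c=0$ on $\cH_\pm$.
\end{proof}

\section{Orientations on moduli stacks}

All the orientations come from one Lagrangian, which we construct before taking cohomology.

\subsection{Orientation on $\cH\to\cC$}
Each of our targets is the total space of a line bundle $\kappa$, over $\cU$, $\cU_\pm$ or $S$. Complete it to a $\PP^1$-bundle $\varpi$, and let $\cO(1)$ be the line bundle of the divisor at infinity. Let $Z$ be the universal subscheme, and put
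$$F=\varpi_*\cO_Z,\qquad \cG=R\varpi_*\RHom(I,I(-1))[1].$$
We have $R\varpi_*\cO(-1)=0$, and $Z$ avoids infinity. So $\cG=\varpi_*\RHom(I,I)_0[1]$, and $R\Gamma(\cG)$ is the tangent complex. Composition and trace give a nondegenerate pairing
$$\cG\otimes\cG\to R\varpi_*\cO(-2)[2]=\kappa[1].$$
By transitivity of traces, it induces $\theta$, $\theta_D$ and $h_\pm$ on the tangent complexes.

\begin{lemma}\label{lagrangian}
There is a Lagrangian $\cL=F\oplus\RHom(F,F\otimes\kappa)\to\cG$ for this pairing. It is compatible with base change and with restriction to $\cU_\pm$ and $S$.
\end{lemma}
\begin{proof}
Combine the triangle $\cO_Z[-1]\to I\to\cO$ with the spectral resolution
$$0\to\varpi^*(F\otimes\kappa^{-1})(-1)\to\varpi^*F\to\cO_Z\to0.$$
This gives $I$ a decreasing filtration with graded pieces
$$I_0=\cO,\qquad I_1=\varpi^*(F\otimes\kappa^{-1})(-1),\qquad I_2=\varpi^*F[-1].$$
Let $\fn\to\RHom(I,I)$ be the part which strictly raises the filtration. It is isotropic for the trace form, and $\fn^\perp/\fn=\bigoplus_k\RHom(I_k,I_k)$. This complex is pulled back along $\varpi$, so $R\varpi_*(-\otimes\cO(-1))$ kills it. Hence $\cL:=R\varpi_*\fn(-1)[1]$ is Lagrangian.

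The pieces $\RHom(I_0,I_1)$, $\RHom(I_1,I_2)$, $\RHom(I_0,I_2)$ of $\fn$ contribute $F$, $\RHom(F,F\otimes\kappa)$, $0$ respectively. Every step commutes with derived pullback.
\end{proof}

Taking $R\Gamma$ gives maps $\Lambda\to\TT$, $\Lambda_\pm\to\TT_\pm$ and $\Lambda_D\to\TT_D$. The first and last are Lagrangian, by Serre duality on $\cU$ and $S$. The \emph{canonical orientation} of $\TT$ is the one for which $\Lambda$ is positive. It cancels $R\Gamma(F)$ and $R\Hom(F,F\otimes\omega_\cU)$ against their Serre duals, which is the recipe of \cite[\S4.1]{CZZ}.

\subsection{Orientation on $\cH_\pm\to W\times\cA^{P_\pm}$}\label{sect on rel ori}
The complex $\KK=\Lambda_D^W$ on $\cN$ is the intersection of the Lagrangians $\Lambda_D$ and $\TT_D^W$, so it is symmetric. The square root in Assumption \ref{ass}(b) is
$$K_\cN^{-1/2}=\det R\Gamma(F)\otimes\det R\Hom_S(F,F)^{-1}=\det\Lambda_D.$$
Thus $\det\KK=K_\cN^{-1/2}\otimes\det T_W^{-1}$. An isomorphism of the two square roots amounts to an orientation $o$ of $\KK$, which we fix.

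The isotropy of $\cL$ identifies the two pairings pulled back along
$$\TT_\pm^W\leftarrow\Lambda_\pm^W\to\KK.$$
The cone of the left map is $R\Gamma(\cU_\pm,\cL^\vee\otimes\omega_{\cU_\pm}(S))[1]$. The fiber of the right map is $R\Gamma(\cU_\pm,\cL(-S))$. By Serre duality on $\cU_\pm$, this is a Lagrangian correspondence. Transferring $o$ gives the \emph{canonical orientation} of $\TT_\pm^W$, as in \cite[\S4.3]{CZZ}.

Let $\bar o$ be the unique orientation of $\overline\KK$ such that the diagonal $\KK\to\overline\KK\oplus\KK$ is positive for $\bar o\otimes o$. We orient $\overline{\TT_-^W}$ by transferring $\bar o$, and give $\TT'$ the product orientation.

\begin{lemma}\label{orientation}
In \eqref{roof}, $\Lambda\times_\TT\TT^W\to\TT'$ is a positive Lagrangian.
\end{lemma}
\begin{proof}
Compose the correspondence $\TT'\leftarrow\Lambda_-^W\oplus\Lambda_+^W\to\overline\KK\oplus\KK$ with the diagonal. By (O1), the result $\Lambda_-^W\times_{\Lambda_D^W}\Lambda_+^W$ is positive. By Mayer-Vietoris for $\cL$, it equals $\Lambda^W=\Lambda\times_\TT\TT^W$.
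\end{proof}

\section{Relative invariants and degeneration formulae}

\subsection{Comparison of square root Gysin maps}
The following piece of linear algebra takes the place of the functoriality theorem.

\begin{prop}\label{compare}
Let $(\TT,\theta)$ and $(\TT',\theta')$ be oriented symmetric complexes of amplitude $[0,2]$ on a separated Deligne-Mumford stack $M$ of finite type. Let $\TT\xleftarrow{a}\FF\xrightarrow{b}\TT'$ be maps such that:
\begin{enumerate}
\item[(i)] $\cone(a)=V$ and $\cone(b)=V'[-1]$, for vector bundles $V,V'$ of equal rank;
\item[(ii)] $a^*\theta\simeq b^*\theta'$;
\item[(iii)] at each closed point there is a positive Lagrangian $\Lambda\to\TT$ for which $\Lambda\times_\TT\FF\to\TT'$ is a positive Lagrangian.
\end{enumerate}
Then $a:\fQ(\FF)\to\fQ(\TT)$ is a $V$-torsor, $b:\fQ(\FF)\to\fQ(\TT')$ is a closed embedding, and
$$\sqrt{0_\TT^!}=\sqrt{0_{\TT'}^!}\circ b_*\circ a^*.$$
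\end{prop}
\begin{proof}
The first two claims are local on $M$. For the third, the definition by descent reduces us to a quasi-projective scheme. Jouanolou's trick then gives an affine bundle over it with affine total space, and pullback to this bundle is injective on Chow groups. So we may assume that $M$ is affine. Maps of perfect complexes are then chain maps up to chain homotopy.

\emph{Step 1: The complexes.} Choose a self-dual resolution $\TT'=[B'\to E\to B'^\vee]$. By (i), $\FF$ is the fiber of a chain map $\TT'\to V'[-1]$, and $\TT$ is the cone of a chain map $V[-1]\to\FF$. So
$$\FF=[B'\to E\to G],\qquad \TT=[B\xrightarrow{d}E\to G],\qquad B=B'\oplus V,\quad G=B'^\vee\oplus V'.$$
Here $a$ is the inclusion and $b$ is the projection.

\emph{Step 2: The pairings.} Represent $\theta$ by a chain map. A chain homotopy between $a^*\theta$ and $b^*\theta'$ is a map from the degree one term $E\otimes G$ of $\Sym^2(\FF[1])$ to $\cO$. This is also the degree one term of $\Sym^2(\TT[1])$. So we can subtract the boundary of the homotopy from $\theta$, and assume that $a^*\theta=b^*\theta'$ as chain maps. In particular, $\theta$ restricts to the given nondegenerate form on $E$.

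Let $u:B\to G^\vee$ be the other component of $\theta$. Suppose that $u(v)=0$ in the fiber at a closed point. As $\theta$ is a chain map, $dv$ is orthogonal to $E$, so $dv=0$. Then $v$ is a class in $H^0$ killed by the quasi-isomorphism $\theta$, so $v=0$. Since $\rk B=\rk G$, the map $u$ is an isomorphism. Hence $\TT=[B\to E\to B^\vee]$ is a self-dual resolution with the same orthogonal bundle $E$, and $b$ is the restriction $B^\vee\to B'^\vee$ in degree two.

\emph{Step 3: The orientations.} This description shows that $\TT'\leftarrow\FF\to\TT$ is a Lagrangian correspondence. Work at a closed point. By (iii), (O1) and (O3), the correspondence transfers the orientation of $\TT$ to that of $\TT'$. The rank of $E$ is even by (iii). Choose a maximal isotropic $E_+\supset dB$. The correspondence takes $[B\to E_+]$ to $[B'\to E_+]$. By (O4), $\TT$ and $\TT'$ induce the same orientation on $E$.

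\emph{Step 4: The Gysin maps.} Let $Q\subset Q'\subset E$ be the cones of isotropic vectors orthogonal to $dB$ and to $dB'$ respectively. The maps $a$ and $b$ are
$$[Q/B]\longleftarrow[Q/B']\hookrightarrow[Q'/B'].$$
This proves the first two claims. If a class on $[Q/B]$ pulls back to $\beta$ on $Q$, then its image under $b_*a^*$ pulls back to the pushforward of $\beta$ to $Q'$. By \eqref{gysin}, both sides of the identity send it to $\sqrt e(E,\tau)\cap\beta$.
\end{proof}

\subsection{Family and relative invariants}\label{sect on inv}
The following pullbacks exist by Lemma \ref{isotropy}.

\begin{definition}\label{def of inv}
The class $\Phi$ is defined by $\TT$, and the map $\Psi$ by $\overline{\TT_-^W}\boxplus\TT_+^W$, with the orientations above.

The map $\Phi_-\otimes\Phi_+$ is defined by $\TT_-^W\boxplus\TT_+^W$ with the product of the canonical orientations. This requires a choice in Assumption \ref{ass} for each factor. We use $(\psi,o)$ for $Y_+$. For $Y_-$ we use the transport of $(\psi,\bar o)$ by Data \ref{data}, namely $(\sigma\psi\bar\sigma^{-1},\sigma_*\bar o)$.
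\end{definition}

Both $\sigma$ and $\bar\sigma$ reverse the $(-1)$-shifted forms. So $\sigma\psi\bar\sigma^{-1}$ is a symplectic equivalence, with the same truncation as $\psi$. It equals $\psi$ when $\sigma$ and $\bar\sigma$ agree on the derived level, which is how Data \ref{data} is used in \cite[proof of Prop.~5.20]{CZZ}.

\begin{remark}\label{rmk on sign}
Some matching of the two orientations is unavoidable. Reversing only one of them changes the sign of the right side of Theorem \ref{main}(3), but not of the left side. For any other choice, the formula holds after inserting the locally constant sign on $\cN$ that compares it with the matched one.
\end{remark}

\subsection{Degeneration formulae}\label{sect on proof}
\begin{proof}[Proof of Theorem \ref{main}]
(1) By \S\ref{sect on LW}, $i_r^![\cC]$ is the class of a point, and
$$i_0^![\cC]=[\cC_0]=n_*\sum_P[\cC_0^{\dagger,P}]=n_*\sum_Pi_P^![\cC].$$
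Apply $\sqrt{\pi^!}$ and use bivariance.

(2) Put $\bM=\bH\times_\cC\cB$. Restriction to $\cY_\pm$ gives maps
$$\bM\to\bH_-\times_W\bH_+\to W\times\cB\to\cB,$$
and the first is the identity of $\cM$ on truncations. The tangent complexes of $\bM/\cB$, of $\bM/(W\times\cB)$ and of $(\bH_-\times_W\bH_+)/(W\times\cB)$ are the three terms of \eqref{roof}. By bivariance and by definition,
\begin{equation}\label{two sides}
i_P^!\Phi=\sqrt{0_\TT^!}\,[\fC_{\cM/\cB}],\qquad
\sqrt{r_\Delta^!}\,[W\times\cB]=\sqrt{0_{\TT'}^!}\,[\fC_{\cM/W\times\cB}].
\end{equation}

By naturality of cotangent complexes, the embedding of $\fC_{\cM/W\times\cB}$ in $\fC(\TT')$ is its embedding in $\fC(\TT^W)$ followed by $b$. For the same reason, the embedding in $\fC(\TT^W)$ is $T_W$-equivariant and lies over $\fC_{\cM/\cB}\subset\fC(\TT)$.

Locally embed $\cM$ in a scheme $R$ smooth over $W\times\cB$. The map $\fC_{\cM/W\times\cB}\to\fC_{\cM/\cB}$ is then
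$$[C_{\cM/R}/T_{R/W\times\cB}]\to[C_{\cM/R}/T_{R/\cB}].$$
This is a $T_W$-torsor, as is $a$. An equivariant map of torsors is an isomorphism, so
$$a^{-1}(\fC_{\cM/\cB})=\fC_{\cM/W\times\cB}.$$

Lemmas \ref{pairing} and \ref{orientation} verify the hypotheses of Proposition \ref{compare}. Hence the two classes in \eqref{two sides} are equal. The second identity of (2) follows because $\Psi$ commutes with pushforward along $\Delta:W\hookrightarrow Z(-\phi\boxplus\phi)$.

(3) The automorphism $\bar\sigma\times\mathrm{id}$ of $\cH_-\times\cH_+$ covers
$$\sigma\times\mathrm{id}:Z(-\phi\boxplus\phi)\xrightarrow{\ \cong\ }Z(\phi\boxplus\phi),$$
which takes $\Delta$ to $\bar\Delta$. The map $\bar\sigma$ reverses $\vol$ and preserves $\cL$. By Definition \ref{def of inv}, $\bar\sigma\times\mathrm{id}$ therefore takes the oriented obstruction theory of $\Psi$ to that of $\Phi_-\otimes\Phi_+$. So it takes (2) to (3).

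If a torus acts, all the maps above are equivariant. The same proof applies on Totaro's approximations.
\end{proof}

\section{Applications to Hilbert schemes of points}\label{sect on points}

Let $w_1,\dots,w_4$ be the tangent weights of $\C^4=\Tot(\omega_{\C^3})$, with $w_4$ along the fiber. Let $e_k$ be their elementary symmetric functions, so that $e_1=0$. We treat the weight $m$ of $L$ as a variable. Write $\mathsf Z(w;m)$ for the series in Theorem \ref{C4}, and
$$\log\mathsf Z(w;m)=\sum_{n\geq1}\mathsf F_n(w;m)\,q^n.$$
Each $\mathsf F_n$ is homogeneous of degree $0$ and polynomial in $m$.

\subsection{Pole analysis}
On a toric 4-fold $X=\Tot(\omega_U)$, the $T$-fixed points of $\Hilb^n(X)$ are the monomial subschemes, and they are isolated and reduced \cite[\S3]{CK}. By the localization theorem \cite[Thm.~7.1]{OT}, a fixed point $Z$ contributes
\begin{equation}\label{weight}
\frac{\sqrt e\,(H^1(\TT|_Z))}{e(H^0(\TT|_Z))}\;e(H^0(L|_Z)).
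\end{equation}
Both $\TT|_Z$ and its positive Lagrangian $\Lambda|_Z$ are direct sums over the support of $Z$. So the series of $X$ is the product of the series $\mathsf Z$ of its toric charts.

\begin{lemma}\label{poles}
There are constants $a_n,b_n,c_n$ such that $\mathsf F_n=m\,(a_ne_3+b_nme_2+c_nm^3)/e_4$.
\end{lemma}
\begin{proof}
The function $1\in H^0(\cO_Z)$ contributes a factor $m$ to \eqref{weight}, so $m$ divides $\mathsf F_n$. The group $\mathrm{SL}_4$ acts on $\Hilb^n(\C^4)$ and preserves $\theta$. Being connected, it preserves the orientation. So $\mathsf F_n$ is symmetric in the $w_i$.

Suppose that homogeneous functions $f_1,\dots,f_4$ of nonzero weight define a proper map $X\to\C^4$. The power sums $\tr(f_i^k|\cO_Z)$, $1\leq k\leq n$, define a proper map $\Hilb^n(X)\to\C^{4n}$. Pushing forward along it shows that the series of $X$ has poles only along the weights of the $f_i$. For $X=\C^4$, we find that $\mathsf F_n$ has poles only along the hyperplanes $w_i=0$.

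Now take $U=\PP^1\times\C^2$, so that $X=T^*\PP^1\times\C^2$. Its two fixed points have tangent weights $w$ and $w'=(-w_1,w_2,w_3,w_4+2w_1)$. The functions $x_2,x_3,x_4,x_1^2x_4$ define a proper map to $\C^4$, so the series of $X$ has no pole along $w_1=0$. Take $L=\cO(l)$, with weights $m+lw_1$ and $m$ at the two points. Then
$$\mathsf F_n(w;m+lw_1)+\mathsf F_n(w';m)$$
is regular along $w_1=0$. Subtracting the case $l=0$ from the case $l=1$, so is
\begin{equation}\label{difference}
\mathsf F_n(w;m+w_1)-\mathsf F_n(w;m).
\end{equation}

Let $w_1^{-k}g(w_2,w_3,m)$ be the leading term of $\mathsf F_n$ along $w_1=0$. As $g$ is a nonzero polynomial in $m$ divisible by $m$, we have $\partial_mg\neq0$. The leading term of \eqref{difference} is thus $w_1^{1-k}\partial_mg$, which forces $k\leq1$.

By symmetry, $e_4\mathsf F_n/m$ is a homogeneous cubic polynomial, symmetric in the $w_i$. Since $e_1=0$, it is a combination of $e_3$, $me_2$ and $m^3$.
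\end{proof}

\subsection{Zero dimensional $\mathrm{DT}_4$ invariants of $\C^4$}

\begin{lemma}\label{plane}
The series $\mathsf Z(w;w_4)$ restricts to $M(q)$ on $w_4=0$, and to $1$ on $w_1+w_2=0$.
\end{lemma}
\begin{proof}
Put $m=w_4$ and $Q=H^0(\cO_Z)$. If $x_4\neq0$ in $Q$, then $H^0(L|_Z)$ has a zero weight and \eqref{weight} vanishes. So only plane partitions $Z\subset\C^3$ contribute.

Let $t_i$ be the character of $x_i$. Then $\kappa=t_1t_2t_3$ has weight $w_4$. Put $A^i=\Ext^i_{\C^3}(\cO_Z,\cO_Z)$, so that $A^0=Q$ and $A^{3-i}=(A^i\kappa)^\vee$. The space $A^1$ is the tangent space of $\Hilb^n(\C^3)$ at $Z$. By \cite[Lem.~4.1]{BF}, none of its weights vanishes on $w_4=0$, and $\dim A^1\equiv n\pmod2$.

We first find the sign in \eqref{weight}. At $Z$ we have $\Lambda=Q\oplus\bigoplus_iA^i\kappa[-i]$. Put $\JJ=\tau^{\geq2}\Lambda$, whose rank $\dim A^1-n$ is even. The reduction of $\TT$ by the isotropic complex $\tau^{\leq1}\Lambda$ is an extension of $\JJ^\vee[-2]$ by $\JJ$. It splits, since these lie in degrees $\leq0$ and $\geq2$. The Lagrangian $\Lambda$ comes from the summand $\JJ$. Let $\Lambda_1$ come from the other summand. It is positive by (O1) and (O2), and its character is
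$$(Q+Q\kappa-A^1\kappa)+(A^1-Q)=Q\kappa+A^1-A^1\kappa.$$
As $\Lambda_1$ lies in degrees $\leq1$, its long exact sequence shows that it is $H^0(\TT)\oplus E_+[-1]$, with $E_+\subset H^1(\TT)$ maximal isotropic. By (O4), $\sqrt e(H^1(\TT))=e(E_+)$. So \eqref{weight} equals
\begin{equation}\label{3fold}
\frac{e(Q\kappa)}{e(\Lambda_1)}=\frac{e(A^1\kappa)}{e(A^1)}=\pm\frac{e(A^2)}{e(A^1)}.
\end{equation}
On $w_4=0$ the middle expression is $1$. MacMahon's count of plane partitions gives the first claim.

The order of vanishing of \eqref{3fold} along $w_1+w_2=0$ is the constant term of
$$A^2-A^1=QQ^\vee\prod_{i=1}^3(1-t_i^{-1})-Q+(Q\kappa)^\vee$$
at $(t_1,t_2,t_3)=(x,x^{-1},y)$. Write $(1-x)Q=\sum_{j\geq0}f_j(x)y^j$, and let $\|f\|^2$ be the sum of the squares of the coefficients of $f$. The first summand has constant term
$$\tfrac12\|f_0\|^2+\tfrac12\sum_{j\geq0}\|f_j-f_{j+1}\|^2.$$
The constant term of $Q$ is the length of the main diagonal of the bottom layer of $Z$. The diagonal lengths of a Young diagram rise to this value and fall back in steps of $0$ or $1$, so it equals $\frac12\|f_0\|^2$. The last summand involves only negative powers of $y$. The order of vanishing is therefore $\frac12\sum_j\|f_j-f_{j+1}\|^2$, which is positive for $Z\neq\emptyset$.
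\end{proof}

\begin{proof}[Proof of Theorem \ref{C4}]
By Lemma \ref{poles},
$$\mathsf F_n(w;w_4)=\frac{a_ne_3+b_nw_4e_2+c_nw_4^3}{w_1w_2w_3}.$$
On $w_1+w_2=0$ we have $e_3=0$ and $e_2=-w_1^2-w_4^2$. So Lemma \ref{plane} gives $b_n=c_n=0$. On $w_4=0$ the right side is $a_n$, so the same lemma gives $\sum a_nq^n=\log M(q)$. Hence $\mathsf Z=M(q)^{me_3/e_4}$, and $me_3/e_4=\int_{\C^4}c_1^T(L)\,c_3^T(\C^4)$.
\end{proof}

\begin{thebibliography}{MNOP}
\bibitem[ABB]{ABB} L. Amorim and O. Ben-Bassat, \emph{Perversely categorified Lagrangian correspondences}, arXiv:1601.01536.
\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory 2 (2008).
\bibitem[Bh]{Bh} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.
\bibitem[Cal]{Cal} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015).
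\bibitem[CK]{CK} Y. Cao and M. Kool, \emph{Zero-dimensional Donaldson-Thomas invariants of Calabi-Yau 4-folds}, Adv. Math. 338 (2018).
\bibitem[CTZ]{CTZ} Y. Cao, Y. Toda and G. Zhao, \emph{$K$-theoretic pullbacks for Lagrangians on derived critical loci}, arXiv:2503.06025.
\bibitem[CZ]{CZ} Y. Cao and G. Zhao, \emph{Quasimaps to quivers with potentials}, arXiv:2306.01302.
\bibitem[CZZ]{CZZ} Y. Cao, G. Zhao and Z. Zhou, \emph{A degeneration formula of Donaldson-Thomas theory on local Calabi-Yau 4-folds}, arXiv:2402.16103.
\bibitem[HA]{HA} \emph{Cohomological Hall algebra of affine four-space}, arXiv:2612.45757.
\bibitem[KKP]{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem[KR]{KR} M. Kool and J. V. Rennemo, \emph{Proof of a magnificent conjecture}, arXiv:2507.02852.
\bibitem[LW]{LW} J. Li and B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).
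\bibitem[Liu1]{Liu1} X. Liu, \emph{On logarithmic Donaldson-Thomas invariants for local Calabi-Yau 4-folds}, arXiv:2609.17720.
\bibitem[Liu2]{Liu2} X. Liu, \emph{$K$-theoretic zero-dimensional Donaldson-Thomas invariants for local Calabi-Yau 4-folds}, arXiv:2612.38950.
\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, \emph{Gromov-Witten theory and Donaldson-Thomas theory, II}, Compos. Math. 142 (2006).
\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. 162 (2005).
\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023).
\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
\bibitem[Park1]{Park1} H. Park, \emph{Virtual pullbacks in Donaldson-Thomas theory of Calabi-Yau 4-folds}, arXiv:2110.03631.
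\bibitem[Park2]{Park2} H. Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.
\bibitem[Pre]{Pre} A. Preygel, \emph{Some remarks on shifted symplectic structures on non-compact mapping spaces}, preprint.
\bibitem[Wu]{Wu} B. Wu, \emph{The moduli stack of stable relative ideal sheaves}, arXiv:math/0701074.
\end{thebibliography}

\end{document}
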